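\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\title{A Pathwise Proof of the Efficiency Bounds\\
for Discretized Stochastic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fukasawa found the sharp asymptotic trade-off between error and cost in
the discretization of a stochastic integral, when a jump of size $x$ in
the integrand costs a multiple of $|x|^\beta$. The optimal constant is
$1/6$ for $\beta\in[0,1]$ and $1/18$ for $\beta\in(1,2)$.
A short proof of this theorem is given. The lower bounds follow from
It\^o's formula for one explicit function and from Fatou's lemma.
They need no kurtosis-skewness inequality and no change of measure, and
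the uniform integrability assumptions of the original statement are
dropped. Sharpness is reduced to the convergence of realized quadratic
variation.
\end{abstract}

\section{Introduction}
To compute a stochastic integral $X\cdot Y$, or to realize it by trading,
one replaces $X$ by a simple predictable process $X^n$. This leaves the
error $Z[X^n]=(X-X^n)\cdot Y$, which can be made small only by letting
$X^n$ jump often. Let $X$ be a continuous semimartingale, and let $K$ be
the density with respect to $\qv{X}$ of the absolutely continuous part of
$\qv{Y}$. Given a weight process $S$ and $\beta\in[0,2)$, the jumps up to
a stopping time $\sigma$ are charged
\begin{equation*}
C[S,\beta;X^n]_\sigma=\sum_{0<t\le\sigma}S_tK_t|\Delta X^n_t|^\beta
1_{\{\Delta X^n_t\ne0\}}.
\end{equation*}
Throughout the paper we write
\begin{equation*}
q=\frac{2}{2-\beta},\qquad J=(S^{2/(4-\beta)}K)\cdot\qv{X}.
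\end{equation*}

The main theorem of Fukasawa~\cite{F} (Theorems~10--12 there, with
Theorem~8) says that, over a class $\mathcal{T}(S,\beta,\sigma)$ of
approximating sequences,
\begin{equation}\label{main}
\liminf_{n\to\infty}\E[C[S,\beta;X^n]_\sigma]^q\,
\E[\qv{Z[X^n]}_\sigma]\ge\frac{c}{6}\,\E[J_\sigma]^{q+1},
\end{equation}
where $c=1$ for $\beta\in[0,1]$ and $c=1/3$ for $\beta\in(1,2)$, and that
both constants are sharp. The first is attained by an unbiased scheme,
that is, one which resets $X^n$ to the current value of $X$. The second
is approached by a family of biased schemes.

The proof in \cite{F} removes the drift of $X$ by a change of measure on
each interval between jumps, and expresses error and cost through
conditional moments of the increments of $X$. The remainders are
controlled by uniform integrability, and the moments are compared by
kurtosis-skewness inequalities. For $\beta\le1$ the decisive one is
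\begin{equation}\label{ks}
\E[\zeta^4]-\frac34\,\frac{\E[\zeta^3]^2}{\E[\zeta^2]}
\ge\frac{\E[\zeta^2]^3}{\E[|\zeta|]^2}\qquad(\E[\zeta]=0),
\end{equation}
which is imported from Appendix~B of Fukasawa~\cite{AAP} and has a long
proof of its own.

We replace these steps by one inequality for the truncated double well
$(b^2-u^2)_+^2$. It\^o's formula turns it into a pathwise lower bound for
a weighted sum of error and cost. Because of the truncation, the
stochastic integral in this bound has a uniformly small integrand, so it
vanishes in probability whatever the drift is. Expectations are taken
only at the end, by Fatou's lemma. As a result (\ref{main}) holds for a
larger class than $\mathcal{T}(S,\beta,\sigma)$.

Section~2 proves the double-well inequality. Section~3 deduces all the
lower bounds at once, including the one for unbiased schemes in Theorem~6
of \cite{F}. Section~4 proves sharpness by a single computation for the
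unbiased and the biased schemes.

Several ingredients come from earlier work. The schemes, and the use of a
fourth power in It\^o's formula, are Fukasawa's \cite{AAP,F}. Truncated
quartics are familiar as solutions of the corrector equations for small
transaction costs; see Soner and Touzi~\cite{ST} for proportional costs
and Altarovici, Muhle-Karbe and Soner~\cite{AMS} for fixed costs. Our
inequality differs from the verification inequality of those problems by
a free linear term. Proving an inequality for means by a pointwise one
with such a term is the classical dual method for moment problems, which
Acciaio et al.~\cite{ABPST} applied to martingale inequalities.
Cai, Rosenbaum and Tankov~\cite{CRT} obtained lower bounds in probability
for sums of tracking error and cost, including fixed and proportional
costs, by occupation measures and linear programming. Our intermediate
bound (\ref{prob}) has the same form. For $\beta=0$ in several dimensions,
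Gobet and Landon~\cite{GL} proved almost sure bounds for unbiased schemes,
and Ando and Fukasawa~\cite{AF} treated biased ones by the moment method.

\section{A double-well inequality}
This section is deterministic, apart from a closing remark. Here and below
$|x|^0=1$ for all $x$. The weighted arithmetic-geometric mean inequality
gives
\begin{align}
x^4+q|x|^\beta&\ge(q+1)x^2&&\text{for }\beta\in[0,2),\label{am1}\\
(2-q)x^2+q|x|^\beta&\ge2|x|&&\text{for }\beta\in[0,1].\label{am2}
\end{align}

\begin{lem}\label{well}
Let $c=1$ if $\beta\in[0,1]$ and $c=1/3$ if $\beta\in(1,2)$. There are a
function $f$ with Lipschitz derivative, a Borel function $h$ and a
constant $L$ such that, for all real $u$ and $x$ and a suitable version of
$f''$,
\begin{gather}
|f'(u)|+|h(u)|\le L(1+|u|),\qquad
\tfrac12f''(u)\le6u^2-c(q+1),\label{f1}\\
f(u+x)-f(u)\ge h(u)x-cq|x|^\beta.\label{f2}
\end{gather}
If (\ref{f2}) is required only at $u=0$, one can take $c=1$ for every
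$\beta\in[0,2)$.
\end{lem}
{\it Proof: }
Suppose first that $\beta\ge1$. Define $b>0$ by $2b^2=c(q+1)$ and put
\begin{equation*}
P(u)=(b^2-u^2)^2,\qquad f(u)=P(u)1_{\{|u|<b\}}.
\end{equation*}
Then $f'$ is bounded and Lipschitz, and
$f''(u)/2=(6u^2-2b^2)1_{\{|u|<b\}}\le6u^2-2b^2$.
If $|u|\ge b$, then (\ref{f2}) holds with $h(u)=0$ because $f\ge0$.
For $|u|<b$ we first prove (\ref{f2}) for $P$, with a bounded $h$. We have
\begin{equation*}
P(u+x)-P(u)=P'(u)x+Q-c(q+1)x^2,\qquad Q=x^4+4ux^3+6u^2x^2.
\end{equation*}

If $\beta>1$, then
\begin{equation*}
Q=\tfrac13x^4+6x^2(u+x/3)^2\ge cx^4,
\end{equation*}
so $h(u)=P'(u)$ works by (\ref{am1}). At $u=0$ we have $Q=x^4$, and the
same argument allows $c=1$.

If $\beta=1$, then $q=2$ and $b^2=3/2$, so $a=4u/3$ lies in $[-2,2]$.
The cubic $T(y)=y^3-3y$ satisfies $T(y)\pm2=(y\pm2)(y\mp1)^2$. Hence
$T\ge-2$ to the right of $a$ and $T\le2$ to the left of $a$, that is,
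\begin{equation}\label{cubic}
xT(a+x)\ge-2|x|\qquad(|a|\le2).
\end{equation}
Since
\begin{equation*}
Q-3x^2=xT(a+x)-xT(a)+\tfrac23u^2x^2,
\end{equation*}
the choice $h(u)=P'(u)-T(a)$ works.

To pass from $P$ to $f$, consider the concave function
\begin{equation*}
\ell(y)=P(u)+h(u)(y-u)-cq|y-u|^\beta.
\end{equation*}
We have shown that $\ell\le P$, so $\ell(\pm b)\le0<\ell(u)$. By concavity
$\ell\le0$ outside $(-b,b)$. Thus $\ell\le f$ everywhere, which is
(\ref{f2}).

Finally let $\beta<1$. Take the pair $f,h$ constructed for $\beta=1$, and
add $(2-q)u^2$ to $f$ and $2(2-q)u$ to $h$. Then (\ref{f1}) is immediate
and (\ref{f2}) follows from (\ref{am2}).
\hfill////

\begin{rem}\upshape
We do not need (\ref{ks}), but it too follows from (\ref{cubic}). Scale
$\zeta$ so that $\E[|\zeta|]=\E[\zeta^2]=v$, and put
$a=-\E[\zeta^3]/(2v)$. The right side of (\ref{ks}) is $v$ and the left
side is
\begin{equation*}
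\E[\zeta^2(\zeta^2+3a\zeta+3a^2)]=\E[\zeta T(a+\zeta)]+3v.
\end{equation*}
For $|a|\le2$ the second expression is at least $v$. For $|a|>2$ the first
is at least $3a^2v/4>v$.
\end{rem}

\section{Lower bounds for possibly biased Riemann sums}
The setting is that of \cite{F}. The filtration satisfies the usual
conditions and $\sigma$ is a finite stopping time. We have
$X=H\cdot\qv{M}+M$, with $M$ a continuous local martingale and $H$ locally
bounded and adapted. The semimartingale $Y$ has a predictable quadratic
variation, and
\begin{equation}\label{err}
\qv{Z[X^n]}=(X-X^n)^2\cdot\qv{Y}\ge((X-X^n)^2K)\cdot\qv{X}.
\end{equation}
Call a process \emph{regular} if it is adapted, continuous, and constant
on every interval on which $\qv{X}$ is constant. The processes $K$ and $S$
are assumed positive and regular.

A simple predictable process has the form $X^n=\xi_j$ on
$(\tau_j,\tau_{j+1}]$, where the stopping times $\tau_j$ increase from
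$\tau_0=0$ to infinity and $\xi_j$ is $\mathcal{F}_{\tau_j}$-measurable.
We suppress the dependence of $\tau_j$ and $\xi_j$ on $n$. The value at
time $0$ is irrelevant, and we set $X^n_0=X_0$. Put
\begin{equation*}
\Delta_j=X_{\tau_{j+1}\wedge\sigma}-X_{\tau_j\wedge\sigma},\qquad
G[\tau]=G_{\tau_j}\ \text{ on }(\tau_j,\tau_{j+1}]
\end{equation*}
for any process $G$. The scheme is unbiased if $X^n=X[\tau]$. Unless
stated otherwise, $\tau_1,\tau_2,\dots$ are exactly the jump times of
$X^n$, so that
\begin{equation*}
C^n:=C[S,\beta;X^n]_\sigma
=\sum_{\tau_{j+1}\le\sigma}(SK)_{\tau_{j+1}}|\xi_{j+1}-\xi_j|^\beta.
\end{equation*}
We also write $V^n=\qv{Z[X^n]}_\sigma$, and $\tilde C^n$ for the cost of
the unbiased scheme built on the jump times of $X^n$.

Consider the following convergences in probability:
\begin{gather}
\eta_n:=\sup_{t\le\sigma}|X_t-X^n_t|\to0,\label{sup}\\
\max_{\tau_{j+1}\le\sigma}
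\left|\frac{\xi_{j+1}-\xi_j}{\Delta_j}-1\right|\to0
\qquad\text{(required only if $\beta>0$)}.\label{ratio}
\end{gather}
We call $\{X^n\}$ \emph{admissible} if they hold with $\sigma$ replaced by
each member of a sequence of stopping times $\sigma^m$ such that
$\sigma^m\wedge\sigma\to\sigma$.

\begin{rem}\label{class}\upshape
The class $\mathcal{T}(S,\beta,\sigma)$ of \cite{F} asks for stopping
times $\sigma^m\to\infty$ such that, with each $\sigma^m$ in place of
$\sigma$,
\begin{enumerate}
\item (\ref{sup}) and (\ref{ratio}) hold, with uniformly bounded left sides;
\item $\E[C^n]^qV^n$ and, if $\beta>0$, $\tilde C^n/\E[\tilde C^n]$ are
uniformly integrable.
\end{enumerate}
The class $\mathcal{T}_u(S,\beta,\sigma)$ consists of the unbiased
sequences for which (\ref{sup}) holds and $\E[C^n]^qV^n$ is uniformly
integrable, along some $\sigma^m\to\sigma$. Unbiased schemes satisfy
(\ref{ratio}) trivially, so all members of both classes are admissible.
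\end{rem}

\begin{thm}\label{lower}
Let $\{X^n\}$ be admissible. Then (\ref{main}) holds with $c=1$ if
$\beta\in[0,1]$, and with $c=1/3$ if $\beta\in(1,2)$. If the $X^n$ are
unbiased, it holds with $c=1$ for all $\beta\in[0,2)$.
\end{thm}

We use three textbook facts about a continuous semimartingale $X$; see
Revuz and Yor~\cite{RY}, Section~VI.1, for the first two and
Protter~\cite{P}, Section~II.4, for the third.
\begin{enumerate}
\item[(a)] It\^o's formula holds for functions with Lipschitz derivative.
\item[(b)] Almost surely, $\dd\qv{X}$ charges no level set $\{t;X_t=y\}$.
\item[(c)] If $\theta^n$ are adapted and left-continuous with right
limits, and $\sup_{t\le\sigma}|\theta^n_t|\to0$ in probability, then
$\theta^n\cdot X_\sigma\to0$ in probability.
\end{enumerate}
We write $o_p(1)$ for random variables tending to $0$ in probability.
The next lemma freezes the coefficients, by the compactness argument also
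used for Lemma~7 of \cite{F}.

\begin{lem}\label{freeze}
Assume (\ref{sup}); the $\tau_j$ need not all be jump times. If $G$ is
regular, then $\sup_{0<t\le\sigma}|G_t-G[\tau]_t|=o_p(1)$. In particular,
if $G$ is also positive, then $G[\tau]/G\to1$ uniformly on $(0,\sigma]$ in
probability.
\end{lem}
{\it Proof: }
Passing to subsequences, we may assume $\eta_n\to0$ a.s. Consider a path
on which the supremum does not tend to $0$. Along a further subsequence
there are intervals $(s_n,t_n]\subset(0,\sigma]$ on which $X^n$ is
constant, with $s_n\to s$, $t_n\to t$ and $G_s\ne G_t$. The oscillation of
$X$ on $(s_n,t_n]$ is at most $2\eta_n$, so $X$ is constant on $[s,t]$.
Outside a null set, $\qv{X}$ is then constant there by (b), and hence so
is $G$. This is a contradiction.
\hfill////

\medskip\noindent
{\it Proof of Theorem~\ref{lower}: }
Error and cost increase with time, and
$\liminf_m\E[J_{\sigma^m\wedge\sigma}]\ge\E[J_\sigma]$. We may therefore
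assume that (\ref{sup}) and (\ref{ratio}) hold for $\sigma$ itself, and
also that $\E[J_\sigma]>0$. Take $f$ and $h$ from Lemma~\ref{well}, put
$R=S^{1/(4-\beta)}$, and let $\epsilon_n\to0$ be any positive
deterministic sequence.

Fix $j$ with $\tau_j<\sigma$. On $[\tau_j,\tau_{j+1}\wedge\sigma]$ put
$U=(X-\xi_j)/r$, where $r=\epsilon_nR_{\tau_j}$. For an unbiased scheme
$U_{\tau_j}=0$. Bound the increment of $f(U)$ over this interval from
below by (\ref{f2}), and from above by It\^o's formula and (\ref{f1}):
\begin{equation*}
h(U_{\tau_j})\frac{\Delta_j}{r}-cq\left|\frac{\Delta_j}{r}\right|^\beta
\le\frac1r\int f'(U)\,\dd X
+\frac1{r^2}\int\bigl(6U^2-c(q+1)\bigr)\,\dd\qv{X}.
\end{equation*}
Multiplying by $\epsilon_n^2(R^4K)_{\tau_j}$ and summing over $j$, we get
\begin{equation}\label{path}
\begin{split}
c(q+1)\,(R^2K)[\tau]\cdot\qv{X}_\sigma\le{}&
6\epsilon_n^{-2}\bigl((X-X^n)^2K[\tau]\bigr)\cdot\qv{X}_\sigma\\
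&+cq\,\epsilon_n^{2-\beta}\sum_{\tau_j<\sigma}(SK)_{\tau_j}|\Delta_j|^\beta
+\theta^n\cdot X_\sigma,
\end{split}
\end{equation}
where $\theta^n=\epsilon_n(R^3K)_{\tau_j}(f'(U)-h(U_{\tau_j}))$ on
$(\tau_j,\tau_{j+1}\wedge\sigma]$.

We examine the four terms. By Lemma~\ref{freeze}, the left side is
$c(q+1)J_\sigma+o_p(1)$. By the same lemma and (\ref{err}), the first term
on the right is at most $(1+o_p(1))6\epsilon_n^{-2}V^n$. In the sum, the
terms with $\tau_{j+1}\le\sigma$ add up to $(1+o_p(1))C^n$, by the lemma
and (\ref{ratio}). There is at most one other term. It is bounded by
$(2\eta_n)^\beta\sup_{t\le\sigma}S_tK_t$, and so becomes $o_p(1)$ after
multiplication by $\epsilon_n^{2-\beta}$. Lastly, (\ref{f1}) gives
\begin{equation*}
\sup_{t\le\sigma}|\theta^n_t|\le
2L\sup_{t\le\sigma}R_t^2K_t(\epsilon_nR_t+\eta_n)=o_p(1),
\end{equation*}
so $\theta^n\cdot X_\sigma=o_p(1)$ by (c). Altogether,
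\begin{equation}\label{prob}
6\epsilon_n^{-2}V^n+cq\,\epsilon_n^{2-\beta}C^n\ge c(q+1)J_\sigma+o_p(1).
\end{equation}

It remains to choose $\epsilon_n$. First let it tend to $0$ so slowly that
$\eta_n/\epsilon_n=o_p(1)$. As $V^n\le\eta_n^2\qv{Y}_\sigma$, the first
term of (\ref{prob}) is then $o_p(1)$, and Fatou's lemma gives
$\liminf_n\epsilon_n^{2-\beta}\E[C^n]>0$. Hence $\E[C^n]\to\infty$.
Indices with $\E[C^n]=\infty$ can be discarded, since $\E[V^n]>0$ by (b),
(\ref{err}) and $\E[J_\sigma]>0$. For a constant $\lambda>0$ we may thus
define a new sequence by $\epsilon_n^{2-\beta}=\lambda/\E[C^n]$.
Fatou's lemma applied to (\ref{prob}) now yields
\begin{equation*}
\liminf_{n\to\infty}\E[C^n]^q\,\E[V^n]\ge
\frac c6\,\lambda^q\bigl((q+1)\E[J_\sigma]-q\lambda\bigr).
\end{equation*}
Take $\lambda=\E[J_\sigma]$ if this is finite, and $\lambda=1$ otherwise.
\hfill////

\begin{rem}\upshape
The form of the drift of $X$ was never used, so Theorem~\ref{lower} holds
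for every continuous semimartingale $X$.
\end{rem}

\section{Efficiency of hitting time schemes}
Let $R$ be any positive regular process, let $\gamma\in\mathbb{R}$, and
let $\epsilon_n\to0$ be positive. With $k=2\sinh\gamma$, $\tau_0=0$ and
$r_j=\epsilon_nR_{\tau_j}$, define $X^n$ by
\begin{equation}\label{scheme}
\begin{split}
\tau_{j+1}&=\inf\{t>\tau_j;\,
X_t-X_{\tau_j}\notin(-e^{-\gamma}r_j,\,e^\gamma r_j)\},\\
\xi_j&=X_{\tau_j}+kr_j/3.
\end{split}
\end{equation}
We have $\tau_j\to\infty$, because on compact intervals $X$ is uniformly
continuous and $R$ is bounded away from $0$. For $\gamma=0$ these are the
unbiased schemes of \cite{F}, and for $\gamma\ne0$ and $R=S^{1/(4-\beta)}$
they are the biased ones. Put
\begin{equation*}
A=\frac{\cosh((\beta-1)\gamma)}{\cosh\gamma},\qquad
B=1+\frac{k^2}{3}=\frac{4\cosh^2\gamma-1}{3},\qquad F(\gamma)=A^qB.
\end{equation*}
Clearly $F(0)=1$. If $\beta\in(1,2)$ and $|\gamma|\to\infty$, then
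$A^q\sim e^{-2|\gamma|}$ and $B\sim e^{2|\gamma|}/3$, so $F(\gamma)\to1/3$.
The following theorem therefore shows that every constant in
Theorem~\ref{lower} is sharp, already within the classes of
Remark~\ref{class}.

\begin{thm}\label{upper}
Let $\beta\in[0,2)$ and $\qv{Y}=K\cdot\qv{X}$. The sequence (\ref{scheme})
belongs to $\mathcal{T}(S,\beta,\sigma)$, and also to
$\mathcal{T}_u(S,\beta,\sigma)$ if $\gamma=0$. If $\qv{X}$, $H$, $K$, $S$,
$R$ and $1/R$ are bounded up to $\sigma$, then
\begin{equation}\label{limits}
\epsilon_n^{2-\beta}C^n\to A\,(SR^{\beta-2})\cdot\qv{Y}_\sigma,\qquad
\epsilon_n^{-2}V^n\to\frac B6\,R^2\cdot\qv{Y}_\sigma
\end{equation}
in $L^1$. For $R=S^{1/(4-\beta)}$ this gives
\begin{equation*}
\lim_{n\to\infty}\E[C[S,\beta;X^n]_\sigma]^q\,\E[\qv{Z[X^n]}_\sigma]
=\frac{F(\gamma)}{6}\,\E[J_\sigma]^{q+1}.
\end{equation*}
\end{thm}
{\it Proof: }
The listed processes are locally bounded. It is therefore enough to assume
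them bounded up to $\sigma$, and to prove (\ref{limits}) and the
conditions of Remark~\ref{class} at $\sigma$. The constants in $O(\cdot)$
below are deterministic. By construction $\eta_n=O(\epsilon_n)$, so
(\ref{sup}) holds and $V^n=O(\epsilon_n^2)$. For regular $G$,
Lemma~\ref{freeze} and (c) give
\begin{equation}\label{rv}
\begin{split}
\sum_jG_{\tau_j}\Delta_j^2&=G[\tau]\cdot\qv{X}_\sigma
+2\bigl(G[\tau](X-X[\tau])\bigr)\cdot X_\sigma\\
&=G\cdot\qv{X}_\sigma+o_p(1).
\end{split}
\end{equation}

If $\tau_{j+1}\le\sigma$, then $x_j=\Delta_j/r_j$ is one of the two roots
$e^\gamma$, $-e^{-\gamma}$ of $x^2=kx+1$. At these two points any
continuous function $g$ agrees with a polynomial $\mu(g)x^2+\nu(g)x$, where
\begin{equation*}
\mu(g)=\frac{e^{-\gamma}g(e^\gamma)+e^\gamma g(-e^{-\gamma})}{2\cosh\gamma}.
\end{equation*}
Thus $r_j^2g(x_j)=\mu(g)\Delta_j^2+\nu(g)r_j\Delta_j$. On the last,
incomplete interval both sides are $O(\epsilon_n^2)$. Since
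$\sum_jG_{\tau_j}r_j\Delta_j=o_p(1)$ by (c), we obtain from (\ref{rv})
\begin{equation}\label{lln}
\sum_{\tau_j<\sigma}G_{\tau_j}r_j^2g(x_j)
=\mu(g)\,G\cdot\qv{X}_\sigma+o_p(1),
\end{equation}
whether or not the incomplete interval is included.

For the error, take $g(x)=(x-k/3)^4-(k/3)^4$. The equation $x^2=kx+1$
shows that the linear functional $\mu$ maps $x,x^2,x^3,x^4$ to
$0,1,k,k^2+1$. Hence $\mu(g)=k^2+1-4k^2/3+2k^2/3=B$.
Lemma~\ref{freeze} and It\^o's formula for $(X-\xi_j)^4$ give
\begin{equation*}
6\epsilon_n^{-2}V^n=\sum_{\tau_j<\sigma}(KR^2)_{\tau_j}r_j^2g(x_j)
-4\epsilon_n^{-2}\bigl(K[\tau](X-X^n)^3\bigr)\cdot X_\sigma+o_p(1).
\end{equation*}
The middle term is $o_p(1)$ by (c). So (\ref{lln}) proves the second limit
of (\ref{limits}) in probability.

For the cost, Lemma~\ref{freeze} shows that
\begin{equation*}
\frac{\xi_{j+1}-\xi_j}{\Delta_j}-1
=\frac{k}{3x_j}\left(\frac{R_{\tau_{j+1}}}{R_{\tau_j}}-1\right)=o_p(1)
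\end{equation*}
uniformly over $\tau_{j+1}\le\sigma$. With probability tending to one, all
these times are therefore jump times, and (\ref{ratio}) follows. Moreover
$\epsilon_n^{2-\beta}C^n$ and $\epsilon_n^{2-\beta}\tilde C^n$ are both of
the form
\begin{equation*}
(1+o_p(1))\sum_{\tau_{j+1}\le\sigma}
(SKR^{\beta-2})_{\tau_j}r_j^2|x_j|^\beta.
\end{equation*}
As $\mu(|x|^\beta)=A$, (\ref{lln}) proves the first limit of
(\ref{limits}) in probability, for $\tilde C^n$ as well as for $C^n$.

Let $N$ be the number of $j$ with $\tau_{j+1}\le\sigma$. Both normalized
costs are $O(\epsilon_n^2N)$, and $\epsilon_n^2N=O(\sum_j\Delta_j^2)$. The
last sum is bounded in $L^2$, by the first line of (\ref{rv}) with $G=1$
and the bounds on $H$ and $\qv{X}$. Since also $V^n=O(\epsilon_n^2)$, all
three limits hold in $L^1$. This gives condition~2 of Remark~\ref{class}:
the limit of the normalized costs has positive mean unless
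$\qv{X}_\sigma=0$ a.s., and in that case the costs vanish.

To complete condition~1 we must bound the ratios in (\ref{ratio}). Their
numerators are $O(\epsilon_n)$, so it suffices that $X$ moves by at least
a constant times $\epsilon_n$ between consecutive jumps of $X^n$. This is
clear if every $\tau_j$, $j\ge1$, is a jump time. In general, assume
$\gamma\ge0$ by symmetry, so that $\xi_j\ge X_{\tau_j}$. At an exit through
the upper barrier, $X_{\tau_{j+1}}-\xi_j=(e^\gamma-k/3)r_j>0$, so $X^n$
does jump. Let $\tau_{j+1}\le\sigma$ be a jump time and $\tau_i$ the
preceding one, or $0$ if there is none; then $\xi_i=\xi_j$. If the exit at
$\tau_{j+1}$ is an upper one, then
$X_{\tau_{j+1}}-X_{\tau_i}\ge(e^\gamma-k/3)r_j$. Otherwise all exits in
$(\tau_i,\tau_{j+1}]$ are lower ones, and
$X_{\tau_{j+1}}-X_{\tau_i}\le-e^{-\gamma}r_j$.
\hfill////

\end{document}
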